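\documentclass{iopart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{result}{Result}

\begin{document}
\title[Single Interferometer Inspiral Search]
{Measuring the Background of a Binary Inspiral Search with a Single Interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe an inspiral search that measures its background from one
interferometer. Its false alarm rate is guaranteed for any stationary noise of
finite memory, with no Gaussian assumption and no extrapolation. Counting
triggers in a time $T$ cannot establish a false alarm rate below $1/T$. The new
search establishes $T^{-\gamma+o(1)}$, where $\gamma$ is an explicit function
of the waveform and can be much larger than one for a long inspiral. We prove
that no method valid for the same class of noise has a larger exponent.
\end{abstract}

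\section{Introduction}
\label{s:intro}

The first science run of LIGO (S1) limited the rate of neutron star inspirals
to $1.7\times10^2$ per year per Milky Way equivalent galaxy~\cite{s1}. Brown
\etal~\cite{brown} reviewed that analysis and presented the pipeline for the
second run (S2). About half of the S1 data came from a single interferometer,
so that a candidate found there could not have been confirmed. The S2 pipeline
measured its background by sliding the triggers of one site against those of
the other. It left out the single interferometer data, and also the times when
only the two Hanford instruments were running, since their noise may be
correlated.

The difficulty remains. A single detector was observing for $13.6\%$ of the
third advanced detector run, and the neutron star binary GW190425 triggered in
only one instrument~\cite{davies}. The small false alarm rates quoted for such
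events rest on extrapolation.

Here we show that a long inspiral allows time slides to be carried out within
one data stream. We bound the false alarm rate and the efficiency of the
resulting search, and we find the best exponent that any search can achieve.
The improvement is in the method. We analyze no data, and we do not lower the
current neutron star merger rate interval of
$3.9$--$107.7\,\mathrm{Gpc}^{-3}\,\mathrm{yr}^{-1}$~\cite{gwtc6}.

\section{Results from Earlier Searches}
\label{s:earlier}

If significance is assigned by counting louder triggers, the loudest single
detector event has a false alarm rate of one per live time. To go further,
PyCBC and MBTA fit an exponential to the tail of the trigger distribution, and
GstLAL extrapolates a kernel density estimate~\cite{davies,mbta}. Other
methods assign a probability of astrophysical origin from assumptions about the
distributions beyond the loudest noise trigger~\cite{callister,nitz}. The
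answer can depend strongly on the fit. In one example in~\cite{davies},
smoothing the fit over neighboring templates changed the expected density of a
noise trigger from $2.7\times10^{-5}$ to $1.4\times10^{-20}$, and a further cut
was needed to remove such cases.

The closest earlier work is the check made on the MBTA fit, which used false
coincidences built from that pipeline's separate frequency bands (see section
2.5 of~\cite{mbta} and the work cited there). The idea of recombining parts of
one template is therefore not new. We know of no false alarm guarantee or
optimality result for it.

We also borrow several tools. Dividing a template into pieces is the basis of
the $\chi^2$ veto~\cite{allen}. Leaving gaps between blocks to obtain
independence goes back to Bernstein~\cite{bernstein}, and capping a likelihood
ratio to Huber~\cite{huber}. Each factor in our statistic is a \emph{soft-rank
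e-value}~\cite{ramdas}, and products of such factors have been used to test
exchangeability~\cite{vovk}. In section~\ref{ss:converse} we build a random set
from its inclusion probabilities, in the spirit of Shearer~\cite{shearer}.

\section{Analysis Goals}
\label{s:goals}

We write the sampled data as $x_t=s_t+\zeta_t$, where $s$ is the signal and
$\zeta$ is the noise. The whitening filter and all other settings are fixed
beforehand, for example on playground data. The noise has \emph{memory} $m$ if,
for every $a$, the samples with $t\le a$ are jointly independent of those with
$t>a+m$. We write $\tau$ for the memory in seconds. Two sets of samples are
\emph{separated} if each sample of one is more than $m$ from each sample of the
other. By induction, the noise in pairwise separated intervals is mutually
independent.

Let $\mathcal{N}_m$ be the class of all strictly stationary noise with memory
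$m$. It includes white Gaussian noise plus a Poisson train of glitches shorter
than $\tau$, with any rate and any distribution of shapes and amplitudes. Our
goal is a search whose false alarm rate is controlled throughout
$\mathcal{N}_m$, and which is as sensitive as this requirement allows.

The samples may also be vectors, with products read as scalar products. The
analysis then covers co-located interferometers whose noise is correlated in
any way over times up to $\tau$.

\section{Single Interferometer Search}
\label{s:search}

\subsection{Inspiral Trigger Generation}
\label{ss:trigger}

A \emph{trial} is a real template $h_1,\dots,h_M$ with given masses, phase,
amplitude and arrival time. We choose pairwise separated intervals
$J_1,\dots,J_K$ in $\{1,\dots,M\}$, which we call \emph{blocks}. We also choose
$n$ distinct shifts $d_0=0,d_1,\dots,d_{n-1}$, all multiples of $M+m$. The $nK$
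intervals $J_k+d_j$ are then pairwise separated. Those with $j=0$ are the
\emph{zero lag} blocks and the others are the \emph{reference} blocks. Define
\begin{equation}
a_k^2=\sum_{t\in J_k}h_t^2,\qquad
\ell_{kj}=\exp\Big(\sum_{t\in J_k}h_t\,x_{t+d_j}-\frac{a_k^2}{2}\Big).
\end{equation}
The \emph{score} of a block is $f_{kj}=\min(\ell_{kj},c_k)$, with a cap
$0<c_k\le\infty$. If a veto flag is raised within the block we set $f_{kj}=1$
instead. Flags are counted as part of the noise in the definition of
$\mathcal{N}_m$. The ranking statistic is
\begin{equation}
W=\prod_{k=1}^K W_k,\qquad
W_k=\frac{f_{k0}}{n^{-1}\sum_{j=0}^{n-1}f_{kj}}.
\label{e:W}
\end{equation}

Giving each block its own shift produces $n^K$ time slides. The statistic $W$
is the product of the zero lag scores divided by the mean of that product over
all the slides. The mean factorizes, so one pass over the reference data
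suffices to compute it.

\subsection{Background Estimation}
\label{ss:background}

We state the false alarm bound in a form that also allows for drift and for
weak dependence beyond $\tau$. Order the $nK$ scores by the times of their
blocks.

\begin{result}
\label{r:far}
Suppose that for each $k$ there is a number $\Gamma_k\ge1$ and a distribution
on $(0,\infty)$ with upper tail $G_k$ such that, for all $y\ge0$ and $j\ge1$,
\begin{eqnarray}
\Prob(f_{k0}>y\mid\mbox{earlier scores})&\le& G_k(y),\label{e:c1}\\
\Prob(f_{kj}>y\mid\mbox{earlier scores})&\ge& G_k(y)/\Gamma_k.\label{e:c2}
\end{eqnarray}
Then $\Prob(W\ge1/\alpha)\le\alpha\prod_k\Gamma_k$ for all $\alpha>0$. In
particular, $\Prob(W\ge1/\alpha)\le\alpha$ for every noise in $\mathcal{N}_m$.
\end{result}

To prove this, note that $W$ is bounded, increases with each zero lag score and
decreases with each reference score. We replace the scores one at a time,
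starting with the latest, by independent variables. A zero lag score is
replaced by a draw from $G_k$. A reference score is replaced by a draw from
$G_k$ with probability $q=1/\Gamma_k$, and by zero otherwise. Conditional on
the earlier scores, (\ref{e:c1}) and (\ref{e:c2}) show that the replacement
cannot lower the mean. Averaging over the new variable preserves monotonicity
in the remaining scores, so the step can be repeated.

After all the replacements the factors $W_k$ are independent. If $r$ reference
scores in factor $k$ are non-zero, its conditional mean is $n/(1+r)$ by
symmetry. Hence
\begin{equation}
\E W_k=\sum_{r=0}^{n-1}{n-1\choose r}q^r(1-q)^{n-1-r}\frac{n}{1+r}
=\frac{1-(1-q)^n}{q}\le\Gamma_k .
\end{equation}
The original statistic therefore has $\E W\le\prod_k\Gamma_k$, and Markov's
inequality gives the bound. For noise in $\mathcal{N}_m$ the scores are
independent and their distribution does not depend on $j$, so we may take
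$\Gamma_k=1$. This completes the proof.

A search with $\nu$ trials per unit time thus has a false alarm rate of at most
$\nu\alpha$ in $\mathcal{N}_m$, however the trials are correlated. Clustering
and other cuts can only lower this rate, so $W$ need only be computed for
triggers that pass an ordinary matched filter threshold.

Other signals in the reference data have little effect on this bound. Suppose
that they alter at most $r$ reference shifts, at times independent of the
noise. Deleting those terms from the denominators in (\ref{e:W}) shows that the
bound grows by at most $[n/(n-r)]^K$.

\subsection{Detection Efficiency}
\label{ss:eff}

For the efficiency we take $\zeta=\xi+g$, where $\xi$ is white Gaussian noise
of unit variance. The glitches $g$ and the flags are jointly in
$\mathcal{N}_m$, independent of $\xi$ and unaffected by the signal. Let $\mu_k$
be the mean score of block $k$ in noise alone. Since $\E\ell_{kj}=1$ without
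glitches, $\mu_k\le1$ in that case. In general $\mu_k\le1+\epsilon_kc_k$, where
$\epsilon_k$ is the probability that the block holds a glitch and no flag.

\begin{result}
\label{r:eff}
Let the signal vanish in the reference blocks, and condition on the glitches
and flags in the zero lag blocks. For each unflagged zero lag block choose
$b_k\le\sum_{t\in J_k}h_t(s_t+g_t)$. For each flagged one, read $a_k=b_k=0$
below. Let $\sigma^2=\sum_ka_k^2>0$ and
\begin{equation}
B=\sum_{k=1}^K\ln\left[\frac{\rme^{b_k}}{n}
+\mu_k\Big(1+\frac{\rme^{b_k}}{c_k}\Big)\right].
\end{equation}
Then for every $u>0$, with $\Phi$ the standard normal distribution function,
\begin{equation}
\Prob(W\ge1/\alpha)\ge
\Phi\left(\frac{\sum_kb_k-\sigma^2/2-\ln(1/\alpha)-B-u}{\sigma}\right)-\rme^{-u}.
\label{e:eff}
\end{equation}
\end{result}

Since $W$ increases with the zero lag scores, it is enough to prove this with
$\ell_{k0}$ replaced by $\ell_k=\exp(b_k-a_k^2/2+a_kZ_k)$. The $Z_k$ are
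standard normal variables, independent of each other and of the reference
blocks. Put $S_k=n^{-1}\sum_{j\ge1}f_{kj}$. For flagged and unflagged blocks
alike,
\begin{equation}
\frac{\ell_k}{W_k}=\frac{\ell_k}{n}+\frac{\ell_k}{f_{k0}}S_k
\le\frac{\ell_k}{n}+\Big(1+\frac{\ell_k}{c_k}\Big)S_k .
\label{e:ratio}
\end{equation}
The variables $\ell_k$ and $S_k$ are all independent, with
$\E\ell_k=\rme^{b_k}$ and $\E S_k\le\mu_k$. The mean of $W^{-1}\prod_k\ell_k$ is
therefore at most $\rme^B$. By Markov's inequality,
$\ln W\ge\sum_k\ln\ell_k-B-u$ except with probability at most $\rme^{-u}$. The
sum is Gaussian with mean $\sum_kb_k-\sigma^2/2$ and variance $\sigma^2$, which
gives (\ref{e:eff}).

\subsection{Binary Neutron Stars and MACHOs}
\label{ss:example}

We illustrate (\ref{e:eff}) with a Newtonian chirp in Gaussian noise that is
flat above $40$~Hz. We use no caps or flags, treat time as continuous and
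average over the wave cycle. The signal has $|\tilde s(f)|^2\propto f^{-7/3}$,
and the time to coalescence is $\theta\propto f^{-8/3}$. The last $\theta$
seconds of a signal of duration $D$ thus carry a fraction $\sqrt{\theta/D}$ of
the squared signal-to-noise ratio $\rho^2$. We take $D=25$~s for a pair of
$1.4M_\odot$ stars and $D=140$~s for a pair of $0.5M_\odot$ massive compact
halo objects (MACHOs).

Cut the signal at $\theta_k=D(k/K)^2$ and discard the intervals
$(\theta_k,\theta_k+\tau)$ for $1\le k<K$. Since the square root is concave,
the fraction of $\rho^2$ lost is at most
\begin{equation}
\Delta=\sum_{k=1}^{K-1}\frac{\tau}{2\sqrt{\theta_kD}}
=\frac{\tau K}{2D}\sum_{k=1}^{K-1}\frac1k .
\label{e:loss}
\end{equation}
With $h=s$ and $b_k=a_k^2$ we have $\sigma^2\ge(1-\Delta)\rho^2$ and
$B\le K\ln(1+\rme^{\rho^2/K}/n)$. This gives the first three rows of
table~\ref{t:eff}.

The last row allows a memory of one second. It uses seven blocks of width
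$0.49$ in $\sqrt{\theta/1\,\mathrm{s}}$, starting at $0$, $1.12$, $1.90$,
$2.60$, $3.25$, $3.88$ and $4.49$. With $h=s/2$ and $\rho=14$, each block has
$a_k^2=4.802$ and $b_k=9.604$.

In every row the choice $u=3.22$ makes the argument of $\Phi$ larger than
$0.101$, so the efficiency exceeds one half.

\begin{table}[tbh]
\caption{Signal-to-noise ratios $\rho$ sufficient for $50\%$ efficiency in the
model of section~\ref{ss:example}. The false alarm probability $\alpha$ per
trial is guaranteed for all stationary noise of memory $\tau$. The last column
is $\Phi^{-1}(1-\alpha)$, the value needed by an ideal matched filter in noise
known to be Gaussian.}
\label{t:eff}
\begin{center}
\begin{tabular}{cccccccccc}
\br
$D$ (s) & $\tau$ (s) & Data & $n$ & $K$ & $\alpha$ & $\sigma\ge$ & $B\le$ & $\rho$ & Ideal\\
\mr
25  & 0.1 & 1 day  & 3400  & 20 & $10^{-18}$ & 9.72  & 1.41 & 10.5 & 8.76\\
25  & 0.1 & 1 day  & 3400  & 20 & $10^{-22}$ & 11.11 & 6.65 & 12.0 & 9.74\\
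140 & 0.1 & 1 day  & 600   & 30 & $10^{-18}$ & 9.78  & 1.38 & 10.0 & 8.76\\
25  & 1   & 1 week & 23000 & 7  & $10^{-18}$ & 5.79  & 3.49 & 14.0 & 8.76\\
\br
\end{tabular}
\end{center}
\end{table}

A bank of $10^4$ mass templates with eight phases, sampled at $4096$~Hz, makes
about $10^{16}$ trials per year. For such a bank the first two rows correspond
to one false alarm per century and one per million years. Counting triggers in
the same day of data could establish no better than one per day.

\subsection{Upper Limit on the Rate}
\label{ss:limit}

The S1 limit was set by the loudest event method~\cite{s1,loudest}, which is
still in use~\cite{ssm}. It gives $R_{90\%}=2.303/VT$, where $VT$ is the
time-volume of sources that would rank above the loudest trigger if injected
into the data. The loudest S1 trigger was an instrumental artifact with
$\rho=15.9$~\cite{brown}. Ranking by $W$ controls the loudest noise trigger in
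advance.

Suppose that a run of $N_{\rm tr}$ trials contains only noise in
$\mathcal{N}_m$. Take a set of sources with time-volume $(VT)_*$, each of which
reaches $W\ge N_{\rm tr}/p$ with probability at least $1-\delta^2$. Such a set
can be found from result~\ref{r:eff}. By result~\ref{r:far}, some noise trigger
reaches this threshold with probability at most $p$. The missed fraction of
$(VT)_*$ has mean at most $\delta^2$, so it exceeds $\delta$ with probability
at most $\delta$. Hence, with probability at least $1-p-\delta$,
\begin{equation}
R_{90\%}\le\frac{2.303}{(1-\delta)(VT)_*}.
\end{equation}

\section{The Smallest Attainable False Alarm Rate}
\label{s:optimal}

The search discards the signal between blocks, and no block can contribute more
than a factor $n$ to $W$. We now show that both losses are unavoidable.

Fix $m$ and a waveform shape $\eta_1,\dots,\eta_M$. We observe $N$ consecutive
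samples that include $1,\dots,M$, and let $N\to\infty$. Put $L=\ln N$.
Detection thresholds grow as $\sqrt L$, so we take the signal to be
$s_t=\sqrt{2L}\,\eta_t$. The \emph{weight} of a set of samples is
$w(S)=\sum_{t\in S}\eta_t^2$, and the total weight is $w_0=\rho^2/(2L)$. Define
\begin{equation}
\gamma=\max\sum_k\min\{w(J_k),1\},
\label{e:gamma}
\end{equation}
where the maximum is over all families of pairwise separated intervals in
$\{1,\dots,M\}$. A test \emph{has exponent} $\beta>0$ if its false alarm
probability is at most $N^{-\beta}$ for every noise in $\mathcal{N}_m$. Its
efficiency is the probability that it detects $s$ in white Gaussian noise of
unit variance.

\begin{result}
\label{r:opt}
If $\beta<\gamma$, the test $W\ge N^\beta$ with suitable blocks has exponent
$\beta$ and efficiency tending to one. If $\beta>\gamma$, every sequence of
tests with exponent $\beta$ has efficiency tending to zero. This holds even for
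tests that are given the waveform and its arrival time.
\end{result}

\subsection{Attaining the Exponent}
\label{ss:attain}

Take blocks that attain (\ref{e:gamma}), $h=s$ and no caps or flags. Use all
available shifts, so that $\ln n=L-O(1)$. The false alarm bound is
result~\ref{r:far}. As in (\ref{e:ratio}), $1/W_k=1/n+S_k/\ell_{k0}$. Since
$\E S_k\le1$, we have $S_k\le L$ with probability tending to one. Also
$\ln\ell_{k0}$ is Gaussian with mean $Lw(J_k)$ and variance $2Lw(J_k)$. So with
probability tending to one,
\begin{equation}
\ln W_k\ge\min\{\ln n,\ \ln\ell_{k0}-\ln L\}-\ln2
\ge L\min\{w(J_k),1\}-L^{2/3}.
\end{equation}
Summing over $k$ gives $\ln W\ge\gamma L-KL^{2/3}$, which exceeds $\beta L$ for
large $N$.

\subsection{A Noise Process that Imitates the Signal}
\label{ss:converse}

For the second statement we construct noise in $\mathcal{N}_m$ that looks
Gaussian over the whole run, but imitates the signal with probability at least
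$N^{-\gamma-o(1)}$. Put $\kappa=L^{2/3}$ and take $N$ large. Distances between
distributions are in total variation.

\emph{(i) One sample.} Let $P_0$ and $P_t$ be the Gaussian distributions of
unit variance with means $0$ and $s_t$. Under $P_t$ the log likelihood ratio
has mean $L\eta_t^2$ and variance $2L\eta_t^2$. Let $P_t'$ be $P_t$ conditioned
on this log likelihood ratio being at most $L\eta_t^2+\kappa-\ln2$. The
condition has probability tending to one. Thus $P_t'$ is within $o(1)$ of
$P_t$, and its density relative to $P_0$ is at most $1/q_t$, where
$q_t=\exp(-L\eta_t^2-\kappa)$. There is therefore a probability distribution
$P_t''$ with
\begin{equation}
P_0=q_tP_t'+(1-q_t)P_t''.
\label{e:split}
\end{equation}

\emph{(ii) A random set of samples.} Split any subset of $\{1,\dots,M\}$ into
\emph{clusters} by cutting wherever successive elements differ by more than
$m$. Define
\begin{equation}
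\gamma(S)=\max_{S'\subseteq S}\ \sum_{C}\min\{w(C),1\},
\end{equation}
where $C$ runs over the clusters of $S'$. This function is non-decreasing in
$S$ and additive over separated sets. Since $\min\{\cdot,1\}$ is subadditive,
\begin{equation}
\min\{w(S),1\}\le\gamma(S)\le w(S).
\label{e:sandwich}
\end{equation}
The smallest intervals containing the clusters of a set are pairwise separated,
so also $\gamma(S)\le\gamma$. Now put
\begin{equation}
v(S)=\rme^{-L\gamma(S)-\kappa|S|},\qquad
\pi(S)=\sum_{S'\supseteq S}(-1)^{|S'\setminus S|}\,v(S').
\label{e:pi}
\end{equation}
Monotonicity gives $v(S')\le v(S)\rme^{-\kappa|S'\setminus S|}$ for
$S'\supseteq S$. For large $N$ it follows that
\begin{equation}
\pi(S)\ge v(S)\left[2-(1+\rme^{-\kappa})^M\right]\ge0 .
\end{equation}
Inverting (\ref{e:pi}) gives $\sum_{S'\supseteq S}\pi(S')=v(S)$, and
$v(\emptyset)=1$. Thus $\pi$ is the distribution of a random set $A$ with
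$\Prob(A\supseteq S)=v(S)$. These probabilities factorize over separated sets.
By inclusion and exclusion, the parts of $A$ in any two separated sets are
independent.

\emph{(iii) One stretch of noise.} Given $A$, draw $y_1,\dots,y_M$
independently, using $P_t'$ if $t\in A$ and $P_t''$ otherwise. The vector $y$
has memory $m$.

By (\ref{e:split}), $y$ would be exactly white Gaussian noise if each $t$
belonged to $A$ independently with probability $q_t$. In that case $v$ would be
replaced by $v_0(S)=\rme^{-Lw(S)-\kappa|S|}$. By (\ref{e:sandwich}),
$v(S)=v_0(S)$ when $w(S)\le1$. Otherwise both lie between $0$ and
$\rme^{-\kappa}/N$. There are $3^M$ pairs $S\subseteq S'$ in (\ref{e:pi}), so
the distribution of $y$ is within $3^M\rme^{-\kappa}/N$ of white Gaussian
noise.

\emph{(iv) A stationary process.} Take an independent copy $y^{(r)}$ of $y$ for
each integer $r$. Take also independent variables $U_t$, uniform on
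$\{1,\dots,M\}$, and set
\begin{equation}
\zeta_t=y^{(t-U_t)}_{U_t}.
\end{equation}
In words, copy $r$ is laid over the samples $r+1,\dots,r+M$, and each sample
picks at random one of the copies covering it. The process is stationary. The
samples with $t\le a$ and those with $t>a+m$ use different $U_t$ and
independent parts of each copy, so $\zeta$ belongs to $\mathcal{N}_m$.

The observed data involve at most $N+M$ copies. If these were all white
Gaussian noise, the data would be too. The data are therefore within
$(N+M)3^M\rme^{-\kappa}/N=o(1)$ of white Gaussian noise.

\emph{(v) The false alarm probability.} Consider the event that $U_t=t$ for
$1\le t\le M$ and that the set $A$ of copy $0$ is all of $\{1,\dots,M\}$. Its
probability is at least $M^{-M}\rme^{-\kappa M}N^{-\gamma}$. Given this event,
$\zeta_1,\dots,\zeta_M$ are independent with distributions $P_t'$. The other
samples involve neither copy $0$ nor $U_1,\dots,U_M$. They are independent of
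the event and of that copy, and they remain within $o(1)$ of white Gaussian
noise.

The conditional distribution of all the data is thus within $o(1)$ of that of
the signal plus white Gaussian noise. A test with exponent $\beta$ and
efficiency $\varepsilon$ must satisfy
\begin{equation}
N^{-\beta}\ge M^{-M}\rme^{-\kappa M}N^{-\gamma}\,[\varepsilon-o(1)].
\label{e:converse}
\end{equation}
Since $\kappa=o(L)$, this forces $\varepsilon\to0$ when $\beta>\gamma$, and
result~\ref{r:opt} is proved.

The same stationary process serves for every arrival time. Averaging the lower
bound in (\ref{e:converse}) over arrival times therefore extends the conclusion
to a whole search. If its false alarm rate is at most $N^{-\beta}$ per sample
throughout $\mathcal{N}_m$, with $\beta>\gamma$, then its mean efficiency tends
to zero.

\subsection{Short Signals, Inspirals and Networks}
\label{ss:evaluate}

If the signal is no longer than the memory, only one block fits and
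$\gamma=\min\{w_0,1\}$. The floor of one false alarm per observing time then
cannot be improved in exponent.

For an inspiral the weight per unit time rises towards coalescence, and in
continuous time the maximum in (\ref{e:gamma}) is explicit. Starting at
coalescence and moving backwards, take a block of weight one, skip a time
$\tau$, and repeat until the signal is exhausted. Then $\gamma$ is the total
weight of these blocks.

To see that this is optimal, call a block together with the gap after it a
stage. Cut the intervals of any competing family at the stage boundaries, which
cannot lower their sum. If a stage holds one piece, that piece contributes at
most one and at most the weight of the stage. If it holds several, it contains
an unused interval of length $\tau$, whose weight is at least that of our gap.
In both cases the contribution is at most the weight of our block.

For the Newtonian chirp, (\ref{e:loss}) with $K=\lceil w_0\rceil$ gives
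$(1-\Delta)w_0\le\gamma\le w_0$. The upper value is the exponent of the matched
filter in noise known to be Gaussian, and it is approached as $\tau/D\to0$.

For a network with independent noise at each site, the optimal exponent is the
sum of the single site exponents. The product of the statistics $W$ has mean at
most one in noise, and attains the sum by section~\ref{ss:attain}. Using
independent processes from section~\ref{ss:converse} at each site multiplies
the probabilities in step (v), which gives the converse. For short loud signals
at two sites the exponent is two, as for ordinary time slides. For long
inspirals it can be larger.

\section{Conclusion}
\label{s:conclusion}

Single interferometer data and data from co-located interferometers can be
searched for long inspirals with a measured background. The false alarm bound
holds at finite observing time for all stationary noise of given memory. In a
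Newtonian model with a memory of $0.1$~s, one day of data suffices to assign a
false alarm rate of one per century to a typical neutron star signal with
$\rho=10.5$. The exponent $\gamma$ attained by the search is the best possible.

The optimality statement is asymptotic, and we do not claim that its error
terms are small for present runs. The memory is an assumption about the
instrument. Disturbances longer than $\tau$, such as scattered light, call for
a larger $\tau$ or for bounds on the factors $\Gamma_k$. Establishing suitable
values for real interferometers is the main step needed before the method can
be applied to candidate events.

\end{document}
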